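\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Fully Dynamic Hitting Set for Axis-Aligned Squares\\ of Arbitrary Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of points and a family of axis-aligned squares of arbitrary sizes both change by insertions and deletions. The dynamic hitting set problem asks for a small subset of the current points that meets every current square. We give a deterministic data structure that implicitly maintains an $O(1)$-approximate solution in polylogarithmic amortized update time. It answers membership queries, reports the solution, and estimates its size; only the estimate is randomized. To our knowledge, no sublinear update time has been published for this problem. In contrast, dynamic set cover for the same objects is known to require polynomial time under the OMv conjecture. Under that conjecture, we also show that the approximation ratio cannot be brought below $4/3$, and that squares cannot be replaced by rectangles of aspect ratio $1+\eps$.
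\end{abstract}

\section{Introduction}\label{sec:intro}

Let $P$ be a finite set of points and $\cS$ a finite family of geometric objects. A \emph{hitting set} is a subset of $P$ that meets every object of $\cS$. The instance is \emph{feasible} if a hitting set exists, and $\opt$ then denotes the minimum size of one. In the companion \emph{set cover} problem, one selects objects so as to cover all points. The two problems are equivalent for unit squares, but this duality is lost when the squares have different sizes.

We study the \emph{fully dynamic} hitting set problem, in which an update inserts or deletes one point or one object. We write $n=|P|+|\cS|$, and $\tO(\cdot)$ hides factors polylogarithmic in $n$. Deleting one point can raise $\opt$ from $1$ to $\Omega(n)$, so a fast data structure has to store its solution implicitly. Following Agarwal et al.~\cite{ACSXX}, the solution is accessed by \emph{membership}, \emph{reporting}, and \emph{size} queries. A data structure is judged by its approximation ratio and by its update and query times.

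\subsection{Related Previous Work}

Agarwal et al.~\cite{ACSXX} introduced this model. They obtained polylogarithmic update time for hitting intervals, and $O(n^{1/2+\delta})$ update time for unit squares, for any constant $\delta>0$. Chan, He, Suri, and Xue~\cite{CHSX} improved the latter bound to $2^{O(\sqrt{\log n})}$. For \emph{set cover} with squares of arbitrary sizes, Chan and He~\cite{CH} achieved update time $O(n^{2/3+\delta})$, which was lowered to $O(n^{1/2+\delta})$ in~\cite{CHSX}. Dallant and Iacono~\cite{DI} then proved a lower bound of $n^{1/3-o(1)}$ under the Online Matrix-Vector Multiplication (OMv) conjecture.

These papers leave open the \emph{hitting set} problem for squares of arbitrary sizes. The closest result is due to Khan et al.~\cite{KLRSW}. It applies to all axis-aligned rectangles and has polylogarithmic update time, but its ratio is $O(\log^7 n)$ and it does not allow $P$ to change.

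In the online problem, $P$ is fixed and objects only arrive. Khan et al.~\cite{KLRSW} treated squares on an integer grid by activating quadtree cells and selecting the points closest to their sides. De, Singh, and T\'oth~\cite{DST} obtained the optimal competitive ratio $O(\log |P|)$ for arbitrary point sets, using the extremal points of the cells of a BBD tree. Their idea is our starting point. See~\cite{BGK,ZCZ} for later work on the online problem.

\begin{table}[htb]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Problem & Objects & Ratio & Time per operation\\ \hline\hline
Hitting set & Intervals & $1+\eps$ & $\tO(1/\eps)$ \cite{ACSXX}\\
Hitting set & Unit squares & $O(1)$ & $2^{O(\sqrt{\log n})}$ \cite{CHSX}\\
Hitting set, value only & Disks & $O(1)$ & $O(n^{12/13+\delta})$ \cite{CH}\\
Hitting set, $P$ fixed & Rectangles & $O(\log^7 n)$ & $\tO(1)$ \cite{KLRSW}\\
Set cover & Squares & $O(1)$ & $O(n^{1/2+\delta})$ \cite{CHSX}\\
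Set cover & Squares & $O(1)$ & $\geq n^{1/3-o(1)}$ \cite{DI}\\ \hline\hline
Hitting set & Squares & $O(1)$ & $\tO(1)$ [\Cref{thm:main}]\\
Hitting set & Squares & $<4/3$ & $\geq n^{1/2-o(1)}$ [\Cref{thm:lower}]\\
Hitting set & Aspect ratio $\le 1+\eps$ & any & $\geq n^{1/2-o(1)}$ [\Cref{thm:lower}]\\ \hline
\end{tabular}
\caption{Earlier results (top) and new results (bottom). The lower bounds assume the OMv conjecture.}
\label{tab:results}
\end{table}

\subsection{Our Contribution}

We solve the problem for squares of arbitrary sizes with a constant ratio and polylogarithmic update time; see \Cref{tab:results}. The bounds depend neither on the sizes of the squares nor on the spread of the points.

\begin{theorem}\label{thm:main}
A set of points and a family of axis-aligned squares can be maintained under insertions and deletions of both in $\tO(1)$ amortized time per update. After each update, the data structure decides whether the instance is feasible. If it is, the data structure represents a hitting set $X$ of size $O(\opt)$, and it can
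\begin{enumerate}[label=(\roman*),noitemsep]
\item decide whether a given point belongs to $X$, in $\tO(1)$ time;
\item report $X$, in $\tO(1+|X|)$ time;
\item estimate $|X|$ within a factor of $1\pm\eps$ with high probability, in $\tO(\eps^{-2})$ time.
\end{enumerate}
Everything except \emph{(iii)} is deterministic.
\end{theorem}

Each size query uses fresh random bits, as in~\cite{CH}, so the guarantees hold against an adaptive adversary. Together with~\cite{DI}, the theorem gives a conditional separation between hitting set and set cover for squares. We have not optimized the ratio or the exponent of the logarithm, and both are large constants. The next result rules out an approximation scheme, as well as an extension to fat rectangles, which is possible in the online setting~\cite{DST}.

\begin{theorem}\label{thm:lower}
Assume the OMv conjecture, and fix $\delta,\eps>0$. No fully dynamic data structure with $O(n^{1/2-\delta})$ amortized update and query time can
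\begin{enumerate}[label=(\alph*),noitemsep]
\item return a value in $[\opt,\frac43\opt)$ for feasible instances of axis-aligned squares; or
\item decide feasibility for axis-aligned rectangles of aspect ratio at most $1+\eps$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Technical highlights.}
The insight we take from~\cite{DST} is that a square containing an input point of a BBD cell also contains one of the $O(1)$ extremal points of that cell, except for $O(1)$ cells in any disjoint family. We combine it with planarity to obtain a way of improving hitting sets. Take any hitting set $H$, divide it among $m$ cells, and solve the problem separately for the squares hit by each part. We prove that the optima of these subproblems add up to $O(\opt+m)$. If $H$ is a polylogarithmic approximation, then $O(\opt)$ parts of polylogarithmic size suffice, and any one subproblem can be solved at query time.

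It remains to maintain such a set $H$, which may change completely in one update. The BBD tree reduces this task to squares through a common point. We show that, after choosing $O(1)$ points, each remaining square has input points in only two of the four quadrants around the common point. Two quadrants can be swept in a common order, and we activate the nodes of a search tree for this order. One update may switch many nodes on or off, but the active nodes can still be counted approximately.

\smallskip\noindent\textbf{Organization.}
\Cref{sec:pre} fixes the model and recalls BBD trees. \Cref{sec:cells} shows how to improve a hitting set cell by cell, and \Cref{sec:stabbed} treats squares through a common point. \Cref{sec:alg} proves \Cref{thm:main}, and \Cref{sec:limits} proves \Cref{thm:lower}. Open questions are collected in \Cref{sec:conclusion}.

\section{Notation and Preliminaries}\label{sec:pre}

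All squares are axis-aligned. Input squares are closed and are written as $S=[l,r]\times[b,t]$, so that $r-l=t-b$. An input square is \emph{empty} if it contains no point of $P$. For $\cF\subseteq\cS$, let $\opt(\cF)$ be the minimum number of points of $P$ that hit $\cF$. For $C\subseteq P$, let $\cS[C]$ be the family of input squares that meet $C$.

\smallskip\noindent\textbf{Model.}
The input stays in a fixed bounding square, which we scale to $[0,1/4]^2$. A \emph{dyadic square} is a half-open square obtained from $[0,1)^2$ by repeated quartering. As usual for quadtrees, we assume that the smallest dyadic square containing two given points can be found in constant time. We also assume general position: among the points of $P$ and the corners and centers of the squares, no two that come from different objects agree in $x$, $y$, $x+y$, or $x-y$. Both assumptions are harmless for integer coordinates on a word RAM. There we enlarge each square by $1/4$ on all sides, and then perturb the objects using $O(\log n)$ extra bits.

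Everything is rebuilt whenever $n$ doubles or halves. Dynamic range trees~\cite{WL} answer orthogonal range emptiness, counting, and minimum queries in any fixed dimension, with $\tO(1)$ update and query time. We call all of these \emph{range queries}.

\smallskip\noindent\textbf{Planar supports.}
For any finite point set $Y$ and any finite family of squares, there is a planar graph on $Y$ in which the points of each square induce a connected subgraph. This is a special case of the theorem of Raman and Ray~\cite{RR} on non-piercing regions. It covers half-open squares too, since they cut out the same subsets of $Y$ as suitable closed ones.

\smallskip\noindent\textbf{BBD trees.}
We use the dyadic form of the balanced box decomposition of Arya et al.~\cite{AMNSW}. A \emph{cell} is a set $O\setminus I$, where $O$ is a dyadic square and $I$ is either empty or a dyadic square properly contained in $O$. We recall the standard splitting step.

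\begin{lemma}\label{lem:split}
Let $A$ be a set of at least two positively weighted points in a cell $B$. In $O(|A|\log |A|)$ time, one can cut $B$ along at most $10$ dyadic squares into at most $9$ cells, each of which has at most half the weight of $A$ or contains only one point of $A$.
\end{lemma}
\begin{proof}
Let $B=O\setminus I$. If one point has more than half the weight, let $D\subseteq O$ be a dyadic square containing it and no other point of $A$. Otherwise, let $D$ be the smallest dyadic square with more than half the weight. Either is found in the compressed quadtree of $A$. Cut along $D$ and its four quarters. If $I$ is nonempty and disjoint from $D$, also cut along the smallest dyadic square containing $D\cup I$ and its four quarters. Every nonempty piece is a cell, and it lies outside $D$ or inside a quarter of $D$.
\end{proof}

A \emph{BBD tree} for a set of \emph{sites} is built by applying \Cref{lem:split} recursively with unit weights, starting from $[0,1)^2$, until each cell has at most one site. We identify nodes with their cells.

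As in~\cite{CH}, we maintain the tree by partial rebuilding. A node built with $m$ sites expires after more than $m/10$ updates in its cell, and the subtree of the highest expired node is then rebuilt. Each child of an unexpired node has at most $0.6m$ sites, while the node has at least $0.9m$. Hence the depth is $O(\log n)$. The amortized number of sites in rebuilt subtrees is $O(\log n)$ per update.

\section{Improving a Hitting Set Cell by Cell}\label{sec:cells}

This section shows that little is lost by splitting an instance along the cells of a BBD tree, and that the resulting subproblems can be solved quickly.

\subsection{Extremal Points of a Cell}

We need a variant of the extremal points of~\cite{DST}. Covering each cell by squares, rather than subdividing it into rectangles, removes the need to treat crossings separately.

\begin{lemma}\label{lem:tiles}
Every cell is the union of at most $11$ half-open squares, which may overlap.
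\end{lemma}
\begin{proof}
Let $O=[0,\omega)^2$ and $I=[a,a+\sigma)\times[b,b+\sigma)$, after a translation. Here $a$ and $b$ are multiples of $\sigma$, and $\sigma\le\omega/2$. By symmetry, assume $a\le b\le(\omega-\sigma)/2$. The part of $O$ with $x\ge a+\sigma$ and the part with $y\ge b+\sigma$ are rectangles of aspect ratio at most $4$. Each is a union of four squares.

Two rectangles remain. The first is $[0,a+\sigma)\times[0,b)$. If $b>0$, then $a+\sigma\le 2b$, so two squares of side $b$ inside $[0,\omega)\times[0,b)$ cover it. The second is $[0,a)\times[b,b+\sigma)$. If $a>0$, then $\sigma\le a\le b$, so the square $[0,a)\times[b+\sigma-a,b+\sigma)$ covers it and lies in the cell.
\end{proof}

We call these squares the \emph{tiles} of the cell. For a finite set $A$ and a cell $B$, let $\Ext(A,B)$ consist of the leftmost, rightmost, lowest, and highest point of $A$ in each tile of $B$. Thus $|\Ext(A,B)|\le 44$.

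\begin{lemma}\label{lem:corner}
If a closed square $S$ meets $A\cap B$ and avoids $\Ext(A,B)$, then $B$ contains a corner of $S$.
\end{lemma}
\begin{proof}
Let $D$ be a tile of $B$ such that $S$ meets $A\cap D$, and suppose that $D$ contains no corner of $S$. Then on one axis, say the $x$-axis, the projection of $D$ contains neither endpoint of the projection of $S$. The first projection therefore lies inside the second, and $S$ is at least as large as $D$. Since $D$ is half-open, its $y$-projection contains at most one endpoint of the $y$-projection of $S$. So $S\cap D$ is the intersection of $D$ with an upper or lower half-plane. It follows that $S$ contains the highest or the lowest point of $A\cap D$, a contradiction.
\end{proof}

\subsection{The Sum of the Local Optima}

In the next lemma, a square may belong to many subproblems, and each subproblem may use all of $P$. The bound does not depend on $|H|$.

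\begin{lemma}\label{lem:sum}
Let $(P,\cS)$ be feasible, let $H\subseteq P$, and let $\cB$ be a family of $m$ pairwise disjoint cells. Then
\[
\sum_{B\in\cB}\opt\bigl(\cS[H\cap B]\bigr)=O\bigl(\opt(\cS)+m\bigr).
\]
\end{lemma}
\begin{proof}
Let $Z$ be the union of a minimum hitting set and the sets $\Ext(H,B)$ for $B\in\cB$. Then $|Z|\le\opt(\cS)+44m$. Call $(B,z)\in\cB\times Z$ a \emph{link} if some closed square $T$ meets $H\cap B$ and satisfies $T\cap Z=\{z\}$. Fix one such \emph{witness} $T$ for each link.

We claim that the points linked to $B$ hit $\cS[H\cap B]$. Let $S\in\cS$ contain a point $h\in H\cap B$. If $h\in Z$, then $(B,h)$ is a link. Otherwise, shrink $S$ homothetically towards $h$. After a slight perturbation of $S$ that preserves $S\cap P$, the points of the nonempty set $S\cap Z$ leave one at a time. The last one to leave is linked to $B$. This proves the claim, so it suffices to count the links.

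At most $|Z|$ links have $z\in B$. We count the others by the sampling method of Clarkson and Shor~\cite{CS}. For such a link, with witness $T$, call a cell of $\cB$ \emph{involved} if it contains $z$ or a corner of $T$. At most five cells are involved. By \Cref{lem:corner}, they include every cell $B'$ such that $T$ meets $H\cap B'$, and in particular $B$. Keep each cell of $\cB$ independently with probability $1/2$. A link \emph{survives} if $B$ is the only involved cell that is kept. This happens with probability at least $1/32$.

Let $Y$ consist of $Z$ and the points of $H$ in kept cells. Let $G$ be a planar support on $Y$ for all witnesses and all tiles. For each kept cell $B$, the graph $G[Y\cap B]$ has at most $11$ components. Contracting all these components gives a planar graph $G'$ with at most $|Z|+11m$ vertices.

If $(B,z)$ survives, then $T\cap Y$ consists of $z$ and a nonempty subset of $B$. So $z$ has a neighbor in $B$. Moreover, $z$ lies in no kept cell and is not contracted. Distinct surviving links thus give distinct adjacent pairs in $G'$, and at most $3(|Z|+11m)$ links survive. Taking expectations, there are at most $|Z|+96(|Z|+11m)$ links in total.
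\end{proof}

\subsection{Solving One Subproblem}

We use the reweighting method of Br\"onnimann and Goodrich~\cite{BG}, implemented by range queries as Chan and He~\cite{CH} did for set cover. Extremal points supply the required nets.

\begin{lemma}\label{lem:solver}
Suppose that $P$ and $\cS$ are stored in range trees, and that we have a BBD tree whose sites include $P$. Given $C\subseteq P$, one can deterministically compute a hitting set of size $O(\opt(\cS[C]))$ for $\cS[C]$, in time polynomial in $|C|$ and $\log n$.
\end{lemma}
\begin{proof}
For any $Q\subseteq P$, the coordinates of $C\cup Q$ divide the space of tuples $(l,r,b,t)$ into $O(|C\cup Q|^4)$ boxes, on each of which $S\cap(C\cup Q)$ is constant. One range query per box finds a square of $\cS[C]$ missed by $Q$, if there is one. If $\cS[C]=\emptyset$, return the empty set.

Otherwise, try $k=1,2,4,\dots$, each time starting with no marked squares. Give each $p\in P$ the weight $w(p)=2^{j}$, where $j$ is the number of marked squares containing $p$. In each round, compute a set $Q\subseteq P$ of size $O(k)$ that meets every square of weight more than $w(P)/(2k)$. If $Q$ hits $\cS[C]$, return it. Otherwise, mark a square of $\cS[C]$ that it misses. If $k\ge\opt(\cS[C])$, then after $i$ markings
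\[
2^{i/k}\le w(P)\le n\,e^{i/(2k)},
\]
which forces $i\le 6k\ln n$. We move to the next $k$ when this bound is exceeded. The procedure ends with $k<2\,\opt(\cS[C])\le 2|C|$.

It remains to compute $Q$. The weight of a cell is found by counting the points of $P$ in the rectangles of the grid formed by the sides of the cell and of the marked squares. Put $\Delta=w(P)/(16k)$. Descend the BBD tree, stopping at leaves and at cells of weight at most $\Delta$. This yields $O(k\log n)$ disjoint cells. Let $A$ be the union of their sets $\Ext(P,B)$, and give each point of $A$ the entire weight of its cell. The total new weight is $O(k\Delta)$.

Let $S$ be a square with $w(S\cap P)>8\Delta$. By \Cref{lem:corner}, at most four of these cells contain a point of $S\cap P$ but no point of $S\cap A$. None of them is a leaf, since the only point of a leaf is extremal. So they weigh at most $4\Delta$ together, and $S\cap A$ has new weight more than $4\Delta$.

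Now split $[0,1)^2$ recursively by \Cref{lem:split}, as long as a cell has at least two points of $A$ and new weight more than $\Delta$. For each $i\geq 0$, the split cells with weight in $(2^i\Delta,2^{i+1}\Delta]$ are disjoint. Hence there are $O(k)$ final cells. Let $Q$ be the union of their sets $\Ext(A,B)$. By \Cref{lem:corner} again, a square that avoids $Q$ has new weight at most $4\Delta$. Thus $Q$ meets $S$.
\end{proof}

\section{Squares Through a Common Point}\label{sec:stabbed}

A \emph{local hitting set} for a family $\cF$ is a pair $(H,N)$. Here $H$ is a multiset of points of $P$, and $N$ assigns a set $N(z)\subseteq P$ to each $z\in P$, such that
\begin{equation}\label{eq:local}
\text{every $S\in\cF$ contains a point $h\in H$ with $h\in N(z)$ for all $z\in S\cap P$.}
\end{equation}
The map $N$ will be used for membership queries. This section proves the following.

\begin{lemma}\label{lem:stabbed}
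Let $P$ be a dynamic point set, and let $\cF$ be a dynamic family of squares that all contain a fixed point $o$. In $\tO(1)$ amortized time per update, one can decide feasibility and, in the feasible case, implicitly maintain a local hitting set $(H,N)$ with $|H|=O(\opt(\cF)\log n)$. Any set $N(z)$, and the number of elements of $H$ in any axis-aligned rectangle, can be computed in $\tO(1)$ time.
\end{lemma}

\subsection{Ladders and their Active Nodes}\label{ssec:ladder}

We first describe an abstraction of two quadrants around $o$. A \emph{ladder} with parameter $\lambda\in[0,1]$ consists of \emph{items}, which will be squares, and \emph{killers}, which will be points. A killer $p$ has a color $c\in\{1,2\}$ and two coordinates $x_c(p),y_c(p)$. An item $S$ has four coordinates $x_1(S),y_1(S),x_2(S),y_2(S)$. A killer $p$ of color $c$ \emph{kills} $S$ if $x_c(p)\le x_c(S)$ and $y_c(p)\le y_c(S)$.

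The \emph{key} of an element is $\kappa=\lambda x_c-(1-\lambda)y_c$. We require that the two colors give the same key for each item, and that all keys are distinct. Elements are ordered from left to right by key. The key inequality makes one of the two killing conditions imply the other, so
\begin{equation}\label{eq:K}
\text{$p$ kills $S$}\iff
\begin{cases}
y_c(p)\le y_c(S)&\text{if $p$ is left of $S$,}\\
x_c(p)\le x_c(S)&\text{if $p$ is right of $S$.}
\end{cases}
\end{equation}

We store all elements in the leaves of an AVL tree of height at most $L=\Theta(\log n)$, and identify a node with its set of leaves. A node $u$ is \emph{active} if some item in $u$ has no killer outside $u$. Ancestors of active nodes are active. An active leaf is an item with no killer at all.

For an integer $a\ge1$, let $\langle a\rangle=\lfloor(1+1/L)^j\rfloor$, where $j$ is the least integer with $(1+1/L)^j\ge a$. Put $\langle\infty\rangle=\infty$. This rounding is monotone, and $a\le\langle a\rangle\le(1+1/L)a$. Define
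\begin{equation}\label{eq:W}
W(u)=\begin{cases}
0&\text{if $u$ is inactive,}\\
\infty&\text{if $u$ is an active leaf,}\\
\langle 1+W(u')+W(u'')\rangle&\text{if $u$ is active and has children $u',u''$.}
\end{cases}
\end{equation}
Then $W(u)=\infty$ exactly when $u$ contains an active leaf. Otherwise, by induction on the height, $W(u)$ is at most $(1+1/L)^L<3$ times the number of active nodes in the subtree of $u$.

To maintain $W$, we examine how the killers in one child of a node $v$ affect the other child $w$. Let $u\subseteq w$ be a node and $c$ a color.
\begin{itemize}
\item The node $u$ is \emph{$c$-flat in $v$} if a single killer $q\in v\setminus u$ of color $c$ kills every item of $u$ that has a killer of color $c$ in $v$. By~\eqref{eq:K}, these items are then exactly those with $f(S)\ge f(q)$, for one fixed $f\in\{x_c,y_c\}$.
\item The node $u$ is \emph{$c$-stable in $v$} if every item of $u$ with a killer of color $c$ in $v\setminus w$ also has one in $w\setminus u$.
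\end{itemize}

\begin{lemma}\label{lem:flat}
For each node $v$ and color $c$, one can find $O(\log n)$ \emph{critical} descendants of $v$ in $\tO(1)$ time, such that every other proper descendant is $c$-flat or $c$-stable in $v$. A valid alternative for a given descendant, together with $q$ in the flat case, can be found in $\tO(1)$ time.
\end{lemma}
\begin{proof}
Consider only killers of color $c$, and drop the subscript. Exchanging $x$ with $y$ and $\lambda$ with $1-\lambda$ reverses the order. It therefore suffices to treat the right child $w$ of $v$. If the left child contains no killer, all nodes in $w$ are stable. Otherwise, let $q$ be a killer of the left child with minimum $y$. Let $p^*$ be the leftmost killer in $w$ with $y(p^*)<y(q)$. If there is none, then by~\eqref{eq:K} every node in $w$ is flat with killer $q$.

By~\eqref{eq:K}, an item to the right of $p^*$ that is killed from the left child is also killed by $p^*$. Hence all nodes entirely to the right of $p^*$ are stable.

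Let $q'$ have minimum $x$ among $p^*$ and the killers of $w$ to its right. Let $S\in w$ be an item to the left of $p^*$ that is killed by some $p\in v$. If $p$ is left of $p^*$, then $y(S)\ge y(p)\ge y(q)$, so $q$ kills $S$. Otherwise $x(S)\ge x(p)\ge x(q')$, so $q'$ kills $S$. Put $\kappa^*=\lambda x(q')-(1-\lambda)y(q)$. Then
\[
\kappa(S)-\kappa^*=\lambda\bigl(x(S)-x(q')\bigr)-(1-\lambda)\bigl(y(S)-y(q)\bigr).
\]
If $\kappa(S)<\kappa^*$ and $q'$ kills $S$, this identity shows that $q$ kills $S$. If $\kappa(S)\ge\kappa^*$ and $q$ kills $S$, it shows that $q'$ kills $S$. (Equality requires $0<\lambda<1$, because keys are distinct.) So a node entirely to the left of $p^*$ is flat, unless it has keys both below $\kappa^*$ and at least $\kappa^*$.

The nodes with keys on both sides of $\kappa^*$ and the nodes containing $p^*$ lie on two paths, and we declare them critical. Range queries find $q$, $p^*$, and $q'$.
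\end{proof}

As in the dynamic hulls and maxima of Overmars and van Leeuwen~\cite{OvL}, each node will store only what cannot be recovered from its children.

\begin{lemma}\label{lem:W}
A ladder can be maintained under insertions and deletions in $\tO(1)$ amortized time, so that $W(u)$ can be computed for any node $u$ in $\tO(1)$ time.
\end{lemma}
\begin{proof}
For nodes $u\subseteq v$, let $W(u\mid v)$ be the value of~\eqref{eq:W} when the killers outside $v$ are ignored. Then $W(u)=W(u\mid\mathrm{root})$.

Next, let $c$ be a color and let $f$ be one of the two coordinates of the \emph{other} color. Let $W_{c,f}(u\mid v;\theta)$ be the value of~\eqref{eq:W} when we consider only the killers of color $c$ in $v$, and only the items with $f(S)<\theta$. The tree itself is unchanged in both definitions. As a function of $\theta$, this value is nondecreasing. Because of the rounding, it takes only $O(\log^2 n)$ different values. So the whole function can be stored exactly as a list of $O(\log^2n)$ steps.

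The \emph{table} of $v$ has an entry for $u=v$, and one for each node $u$ that is critical for $v$ in either color. The entry holds $W(u\mid v)$ and the four functions $W_{c,f}(u\mid v;\cdot)$.

\smallskip\noindent\textbf{Lookups.}
Suppose that $u$ has no entry at $v$, and let $w$ be the child of $v$ containing $u$. We obtain $W_{c,f}(u\mid v;\cdot)$ as follows.
\begin{itemize}[noitemsep]
\item If $u$ is $c$-stable, then the killers of color $c$ in $v\setminus w$ deactivate no further node in the subtree of $u$. The function equals $W_{c,f}(u\mid w;\cdot)$, and we recurse.
\item If $u$ is $c$-flat with killer $q$, then each item of $u$ is either killed by $q\notin u$ or has no killer of color $c$ in $v$. Let $\pi$ be the minimum of $f$ over the items of the second kind, found by a range query ($\pi=\infty$ if there are none). The function is $0$ for $\theta\le\pi$ and $\infty$ for $\theta>\pi$.
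\end{itemize}
We obtain $W(u\mid v)$ as follows.
\begin{itemize}[noitemsep]
\item If $u$ is stable in both colors, then $W(u\mid v)=W(u\mid w)$, and we recurse.
\item Otherwise $u$ is flat in one color, with some killer $q$ and coordinate $f$. The items with $f(S)\ge f(q)$ are killed from outside $u$, and the others have no killer of that color in $v$. So $W(u\mid v)=W_{c,f}(u\mid v;f(q))$, where $c$ is the other color.
\end{itemize}
A lookup follows one downward path and takes $\tO(1)$ time.

\smallskip\noindent\textbf{Updates.}
The table of $v$ depends only on the subtree of $v$. An update, including its rotations, therefore invalidates $O(\log n)$ tables. We recompute them bottom-up, and within a table we process the entries $u$ by increasing height. The values for the children of $u$ are then available by lookups.

By~\eqref{eq:K}, an item of $u$ has no killer of color $c$ in $v\setminus u$ exactly when two conditions hold. Its $y_c$ is below the minimum $y_c$ of the killers of $v$ to the left of $u$, and its $x_c$ is below the minimum $x_c$ of those to the right of $u$. Range queries thus decide whether $u$ is active for $W(u\mid v)$. They also find the least $f(S)$ over the items of $u$ with no killer of color $c$ in $v\setminus u$. For $W_{c,f}$, the node $u$ is active exactly when $\theta$ exceeds this value. Now~\eqref{eq:W} yields the entry in $\tO(1)$ time.
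\end{proof}

\subsection{From Four Quadrants to Ladders}\label{ssec:zones}

Take $o$ as the origin. Partition $P$ into the sets $P_1,P_2,P_3,P_4$ of points in the northeast, northwest, southwest, and southeast quadrants, breaking ties arbitrarily. A square $S=[l,r]\times[b,t]$ through $o$ contains a point $p$ exactly when
\[
\begin{array}{llll}
p\in P_1: & p_x\le r,\ p_y\le t;\qquad & p\in P_2: & p_x\ge l,\ p_y\le t;\\
p\in P_3: & p_x\ge l,\ p_y\ge b;\qquad & p\in P_4: & p_x\le r,\ p_y\ge b.
\end{array}
\]
For $j=2,3,4$, we form a ladder with items $\cF$ and killers $P_1\cup P_j$, in which killing means containment. The table lists the coordinates $(x_c,y_c)$ of an item and of a killer.
\[
\begin{array}{c|c|c|c|c}
j&\text{color of }P_1&\text{color of }P_j&\lambda&\text{key }\kappa_{1j}(S)\\ \hline
2&(t,r),\ (p_y,p_x)&(t,-l),\ (p_y,-p_x)&1&t\\
3&(r,t),\ (p_x,p_y)&(-b,-l),\ (-p_y,-p_x)&1/2&(r-t)/2=(l-b)/2\\
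4&(r,t),\ (p_x,p_y)&(r,-b),\ (p_x,-p_y)&1&r
\end{array}
\]
The middle row relies on $S$ being a square. Rotating the plane by right angles gives a ladder and a key $\kappa_{ij}$ for each of the twelve ordered pairs $i\ne j$.

\begin{lemma}\label{lem:zones}
In $\tO(1)$ time, one can compute a set $\Sigma\subseteq P$ of size $O(1)$ and open intervals $J_{ij}$ such that the following holds for every $S\in\cF$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\kappa_{ij}(S)\in J_{ij}$ and $S$ avoids $\Sigma\cap(P_i\cup P_j)$, then $S\cap P\subseteq P_i\cup P_j$.
\item If $S$ meets $P_i$ and avoids $\Sigma$, then $\kappa_{ij}(S)\in J_{ij}$ for some $j\neq i$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $i=1$; the set $\Sigma$ is the union over the four rotations. If $P_1=\emptyset$, take empty intervals. Otherwise, let $p_1,\dots,p_\nu$ be the points of $P_1$ from left to right. For $1\le k<\nu$, let $a_k$ be the lowest of $p_1,\dots,p_k$. Let $t_k$ be the $y$-coordinate of $a_k$, and let $r_k$ be the $x$-coordinate of $p_{k+1}$.

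We grow a square from the upper right corner $(r_k,t_k)$ until another quadrant blocks it. Precisely, let $s_k$ be the minimum of the values
\[
\begin{array}{ll}
r_k-q_x&\text{for $q\in P_2$ with $q_y<t_k$,}\\
\max\{r_k-q_x,\ t_k-q_y\}&\text{for $q\in P_3$,}\\
t_k-q_y&\text{for $q\in P_4$ with $q_x<r_k$.}
\end{array}
\]
Let $q_k$ attain the minimum, and let $\tau_k\in\{2,3,4\}$ be its quadrant. If there is no such point, set $s_k=\infty$ and $\tau_k=3$. For any $k$, these data are found by range queries on the coordinates $(x,y,x-y)$. Put $l_k=r_k-s_k$, $b_k=t_k-s_k$, and $d_k=(r_k-t_k)/2$. By the choice of $s_k$, a square $S\in\cF$
\begin{equation}\label{eq:avoid}
\begin{array}{l}
\text{avoids $P_2$ if $l>l_k$ and $t<t_k$,}\\
\text{avoids $P_3$ if $l>l_k$ and $b>b_k$,}\\
\text{avoids $P_4$ if $r<r_k$ and $b>b_k$.}
\end{array}
\end{equation}
Suppose that $S$ avoids $a_k$ and $q_k$, and write $d=(r-t)/2$.

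\smallskip\noindent\textbf{Case 1: $\tau_k=2$ and $t>t_k$.}
Avoiding $a_k$ forces $r<r_k$, and avoiding $q_k$ forces $l>l_k$. So $S$ has side less than $s_k$, and $b>b_k$. By~\eqref{eq:avoid}, $S$ avoids $P_3\cup P_4$.

\smallskip\noindent\textbf{Case 2: $\tau_k=4$ and $r>r_k$.}
Avoiding $a_k$ forces $t<t_k$, and avoiding $q_k$ forces $b>b_k$. So $l>l_k$, and $S$ avoids $P_2\cup P_3$.

\smallskip\noindent\textbf{Case 3: $\tau_k=3$.}
Avoiding $a_k$ forces $r<r_k$ or $t<t_k$. Avoiding $q_k$ forces $l>l_k$ or $b>b_k$; both hold if $s_k=\infty$. If $d\ge d_k$, it follows that $t<t_k$ and $l>l_k$, so $S$ avoids $P_2$. If $d\le d_k$, it follows that $r<r_k$ and $b>b_k$, so $S$ avoids $P_4$.

\smallskip
Set $\tau_0=2$, $\tau_\nu=4$, and $t_0=r_\nu=\infty$. We look for indices $0\le k\le m<\nu$ with
\[
\tau_k=2,\qquad\tau_{m+1}=4,\qquad\text{and either $k=m$ or $\tau_{k+1}=\tau_m=3$.}
\]
Bisection finds them without any monotonicity of $\tau$. First find $k$ with $\tau_k=2\ne\tau_{k+1}$. If $\tau_{k+1}=4$, take $m=k$. Otherwise, find $m>k$ with $\tau_m\ne4=\tau_{m+1}$, and replace $k$ by $m$ if $\tau_m=2$. Define
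\[
J_{12}=(t_k,\infty),\qquad J_{13}=(d_{k+1},d_m),\qquad J_{14}=(r_{m+1},\infty),
\]
where $J_{13}=\emptyset$ if $k=m$. Put into $\Sigma$ the points $p_{k+1}$ and $p_{m+1}$, and the points $a_h,q_h$ for $h\in\{k,k+1,m,m+1\}$, where defined. Cases 1--3 give~(a).

For~(b), suppose that $S$ contains $p_h$ and avoids $\Sigma$, and that $t\notin J_{12}$ and $r\notin J_{14}$. By general position, $t<t_k$ and $r<r_{m+1}$, so $k+1\le h\le m+1$. Since $S$ avoids $p_{k+1}$ and $p_{m+1}$, in fact $k+2\le h\le m$. Thus $r\ge r_{k+1}$, and avoiding $a_{k+1}$ forces $t<t_{k+1}$. Likewise $t\ge t_m$, and avoiding $a_m$ forces $r<r_m$. Hence $d_{k+1}<d<d_m$.
\end{proof}

\subsection{The Local Hitting Set}

\begin{proof}[Proof of \Cref{lem:stabbed}]
We maintain the twelve ladders by \Cref{lem:W}, and recompute $\Sigma$ and the intervals after each update. If $\cF=\emptyset$, take $H=\emptyset$. In the ladder $(i,j)$, call a node \emph{inner} if all of its keys lie in $J_{ij}$, and \emph{mixed} if some but not all do. There are $O(\log n)$ mixed nodes and $O(\log n)$ maximal inner nodes.

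\smallskip\noindent\textbf{Feasibility.}
A square that avoids $\Sigma$ and has no key $\kappa_{ij}$ in its interval $J_{ij}$ is empty, by \Cref{lem:zones}(b). Such a square is detected by $O(1)$ range queries on $(l,r,b,t,r-t,r+b)$. An active inner leaf is an empty square, by \Cref{lem:zones}(a). It is detected by evaluating $W$ at the maximal inner nodes. Every empty square is of one of these two kinds. From now on, assume that there is none.

\smallskip\noindent\textbf{Guards.}
The \emph{gap} of an internal node is the position between its two children in the order of the leaves. Fix a gap and a color $c$. Let $\alpha$ be the minimum $y_c$ of the killers of color $c$ to the left of the gap. The \emph{left guard} is the killer with minimum $x_c$ among all killers of color $c$ with $y_c\le\alpha$. It is undefined if no killer of color $c$ lies to the left. The \emph{right guard} is defined by exchanging left with right and $x_c$ with $y_c$. A gap has at most four guards, and range queries find them.

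We use two properties. First, if a gap separates an item from one of its killers, then a guard of that gap kills the item. Indeed, if the killer is on the left, then by~\eqref{eq:K} the killer attaining $\alpha$ kills the item, and neither coordinate of the left guard is larger. The other side is symmetric.

Second, as the gap moves to the right, $\alpha$ does not increase. So $x_c$ of the left guard does not decrease, and its $y_c$ does not increase. The right guard is monotone in the same way. Hence the gaps whose guard of a given color and side lies in a given rectangle are consecutive.

\smallskip\noindent\textbf{The multiset $H$.}
For each ladder, let $\Gamma$ be the following left-to-right list of gaps. The gap of each mixed node appears once. The gap of each active inner node $u$ appears $W(u)-W(u')-W(u'')\ge1$ times, where $u'$ and $u''$ are the children of $u$. The subtree of an inner node $u$ then contributes exactly $W(u)$ entries. So $|\Gamma|$, and the entry of any given rank, can be computed in $\tO(1)$ time.

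Let $H$ consist of $\Sigma$ and the guards of all entries of the twelve lists. By the second property, binary searches over the ranks count the elements of $H$ in a rectangle in $\tO(1)$ time.

\smallskip\noindent\textbf{Size.}
Let $Z$ be a minimum hitting set for $\cF$. Let $u$ be an active inner node of the ladder $(i,j)$, and let $S\in u$ be an item with no killer outside $u$. By \Cref{lem:zones}(a), either a point of $\Sigma$ kills $S$, or all points of $S\cap P$ are killers of this ladder. In both cases, $u$ contains a point of $\Sigma\cup Z$. There are therefore $O(|Z|\log n)$ active inner nodes, and $|H|=O(\opt(\cF)\log n)$.

\smallskip\noindent\textbf{Locality.}
Let $N(z)$ consist of $\Sigma$ and the guards of the gaps of all proper ancestors of $z$, in every ladder where $z$ is a killer. Property~\eqref{eq:local} is clear for a square that meets $\Sigma$. For any other $S\in\cF$, \Cref{lem:zones} gives a ladder in which $S$ is an inner leaf and all points of $S\cap P$ are killers. Let $u$ be the lowest common ancestor of $S$ and these points. Then $u$ is active, and it is inner or mixed, so its gap occurs in $\Gamma$. This gap separates $S$ from one of its killers, so one of its guards $h$ lies in $S$. Since $u$ is an ancestor of every $z\in S\cap P$, we have $h\in N(z)$ for all of them.
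\end{proof}

\section{Dynamic Algorithm and Approximation Analysis}\label{sec:alg}

We now prove \Cref{thm:main}. The updates maintain a local hitting set of size $O(\opt\cdot\log^2n)$. The final solution is a deterministic function of the stored data, and queries evaluate only the parts of it that they need.

\subsection{Dynamic Algorithm}

\noindent\textbf{Three classes.}
We use the shifting argument of Chan~\cite{Chan}. For a square $S$ of side $s$, choose a power of two $\sigma\le1$ with $3s<\sigma\le 6s$. Translate the grid of spacing $\sigma$ by $-(j/3,j/3)$, for $j=0,1,2$. The lines of the three grids interleave at spacing $\sigma/3$. So $S$ meets at most one vertical and one horizontal line among them, and it avoids one of the grids entirely.

We assign $S$ to the \emph{class} $j$ of that grid. After a translation by $(j/3,j/3)$, every square of class $j$ lies in a dyadic square of at most six times its side length. Each class is stored separately, with its own translated copy of $P$ and its own range trees.

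\smallskip\noindent\textbf{Groups.}
For each class, we maintain a BBD tree whose sites are the points of $P$ and the centers of the squares of the class. A square is stored at the lowest cell that contains it. A square stored at a leaf is empty, because its center is the only site there.

\begin{lemma}\label{lem:anchors}
Each internal cell $B$ has $O(1)$ \emph{anchor} points, determined by its split, such that every square stored at $B$ contains an anchor.
\end{lemma}
\begin{proof}
A square $S$ stored at $B$ meets two children of $B$. So it meets both $D$ and the complement of $D$, for one of the dyadic squares $D$ of \Cref{lem:split}. Every dyadic square containing $S$ then contains $D$. If $D$ has side $\sigma$, it follows that $S$ has side at least $\sigma/6$. Hence $S$ contains a vertex of the grid of spacing $\sigma/6$ at $L_\infty$-distance at most $\sigma/6$ from $D$. There are $O(1)$ such vertices for each $D$.
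\end{proof}

We divide the squares stored at $B$ into $O(1)$ \emph{groups}, one for each anchor. For each group, we keep the structure of \Cref{lem:stabbed} with point set $P\cap B$. Each node also records whether its subtree stores an empty square, and the total size of the local hitting sets of the feasible groups in its subtree.

\smallskip\noindent\textbf{Updates.}
A point belongs to $O(\log n)$ groups, and a square to at most one. We update these groups and the records on the paths to the roots. A subtree with $m$ sites stores at most $m$ squares, so it can be rebuilt, together with its groups, in $\tO(m)$ time. The groups of its ancestors are unaffected by the rebuilding. The amortized update time is thus $\tO(1)$, and the three roots tell whether the instance is feasible. Assume from now on that it is, and that $\cS\ne\emptyset$.

\smallskip\noindent\textbf{The solution.}
Fix a class, and let $\cS_j$ be its family of squares. Let $H_j$ be the multiset union of the hitting sets of its groups. Let $N_j(z)$ be the union of the sets $N(z)$ over the groups whose cell contains $z$. Every square lies inside the cell of its group, so $(H_j,N_j)$ satisfies~\eqref{eq:local} for $\cS_j$. Each point of a minimum hitting set belongs to $O(\log n)$ groups, so \Cref{lem:stabbed} gives
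\begin{equation}\label{eq:rough}
|H_j|=O(\opt\cdot\log^2n).
\end{equation}

For a cell $B$ of the tree, let $\mu(B)$ be the number of elements of $H_j$ in $B$, counted with multiplicity. It is the sum of the record at $B$ and the contributions of the $O(\log n)$ groups at proper ancestors of $B$. Each contribution is a difference of two rectangle counts. So $\mu(B)$ can be computed in $\tO(1)$ time.

Let $K=\lceil\log^3n\rceil$. The solution is defined by the following steps.
\begin{enumerate}
\item In each of the three trees, descend from the root, stopping at leaves and at cells with $\mu(B)\le K$. The cells where we stop are called \emph{terminal}.
\item For a terminal cell $B$ of class $j$, let $C_B$ be the set of distinct points of $H_j$ in $B$. Let $Q_B$ be the hitting set for $\cS_j[C_B]$ computed by \Cref{lem:solver}.
\item Let $X_B=\{z\in Q_B: N_j(z)\cap B\ne\emptyset\}$. Let $X$ be the union of the sets $X_B$ over all terminal cells.
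\end{enumerate}
We have $|C_B|\le K$, and $C_B$ can be listed by exploring the descendants of $B$ with $\mu>0$. So any single set $X_B$ can be computed in $\tO(1)$ time.

\subsection{Approximation Analysis and Queries}

\begin{lemma}\label{lem:approx}
There are $O(\opt)$ terminal cells, and $X$ is a hitting set of size $O(\opt)$.
\end{lemma}
\begin{proof}
Each level of the tree of class $j$ has at most $|H_j|/K$ cells with $\mu>K$. By~\eqref{eq:rough}, the number of terminal cells is $O(1+\opt\cdot\log^3n/K)=O(\opt)$. The terminal cells of one class are disjoint. Applying \Cref{lem:sum,lem:solver} to each class gives
\[
|X|\le\sum_B|Q_B|=O(\opt).
\]

Now let $S\in\cS_j$. Take the point $h\in S\cap H_j$ given by~\eqref{eq:local}, and the terminal cell $B$ of class $j$ that contains it. Then $S\in\cS_j[C_B]$, so $S$ contains some $z\in Q_B$. By~\eqref{eq:local}, we have $h\in N_j(z)\cap B$. Thus $z\in X_B$, and $X$ hits $S$.
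\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
Only the queries remain.

(i) Given $z$, compute $N_j(z)$ for each class, and locate the terminal cells containing its $\tO(1)$ points. Only these cells can have $z\in X_B$. Computing their sets gives the number $m(z)$ of terminal cells with $z\in X_B$. The point belongs to $X$ exactly when $m(z)>0$.

(ii) Enumerate the terminal cells and compute every $X_B$. By \Cref{lem:approx}, this takes $\tO(\opt)$ time, and $\opt\le|X|$.

(iii) Choose a class with probability proportional to $|H_j|$. Descend its tree, choosing each child with probability proportional to $\mu$, until a terminal cell is reached. A terminal cell $B$ is reached with probability $\mu(B)/M$, where $M=\sum_j|H_j|$. In $\tO(1)$ time, compute
\[
Y=\frac1{\mu(B)}\sum_{z\in X_B}\frac1{m(z)}.
\]
Since $|X_B|=O(|C_B|)$ and $|C_B|\le\mu(B)$, we have $0\le Y\le O(1)$. Cells with $\mu(B)=0$ have $X_B=\emptyset$, so $\mathbb{E}[Y]=|X|/M$. This is $\Omega(1/\log^2n)$ by~\eqref{eq:rough}. By the Chernoff bound, $M$ times the mean of $O(\eps^{-2}\log^3n)$ independent samples is within a factor of $1\pm\eps$ of $|X|$ with probability at least $1-n^{-c}$, for any prescribed constant $c$.
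\end{proof}

\section{Limits to Generalization}\label{sec:limits}

A linear map extends \Cref{thm:main} to the positive homothets of any fixed parallelogram. We now show that two further extensions are unlikely.

In the OMv problem, a Boolean $N\times N$ matrix $M$ is given. Then $N$ Boolean vectors $u$ arrive one at a time, and each product $u^{\mathsf T}M$ must be returned before the next vector arrives. The OMv conjecture~\cite{HKNS} states that no algorithm with error probability at most $1/3$ does this in total time $O(N^{3-\gamma})$, for any $\gamma>0$.

Like the reductions in~\cite{DI}, ours select rows by $O(N)$ updates and then test one column at a time. Enforcing an equality by a cycle of inequalities is familiar from grid-tiling reductions~\cite{Marx}.

\begin{proof}[Proof of \Cref{thm:lower}]
Each reduction starts from the empty instance and performs $O(N^2)$ operations on $O(N^2)$ objects. The assumed data structure would therefore solve OMv in $O(N^{3-2\delta})$ time. If it is randomized, we take the majority answer of $O(\log N)$ independent copies.

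\smallskip\noindent\textbf{Part (a).}
Let $\beta=1/(100N)$, and assume $u\neq0$. Add a row of ones to $M$, with index $0$, and set $u_0=0$. The points form three clusters:
\[
z_{ij}=(j\beta,i\beta)\ \text{ if }M_{ij}=1,\qquad
a_i=(2-i\beta,-1-i\beta)\ \text{ if }u_i=1,\qquad
b_i=(1+i\beta,1)\ \text{ for all }i.
\]
Insert three squares of side $1/4$, centered at $(0,0)$, $(2,-1)$, and $(1,1)$. They force one point from each cluster. For $h=0,\dots,N-1$, put $\eta=(h+\frac12)\beta$ and insert the following squares.
\[
\begin{array}{l|l}
\text{square}&\text{points it contains}\\ \hline
{[-2-\eta,\,2-\eta]\times[\eta-4,\,\eta]}&z_{ij}\text{ with }i\le h,\ \ a_i\text{ with }i>h\\
{[1+\eta,\,4+\eta]\times[-1-\eta,\,2-\eta]}&a_i\text{ with }i\le h,\ \ b_i\text{ with }i>h\\
{[\eta-1,\,1+\eta]\times[\eta,\,2+\eta]}&b_i\text{ with }i\le h,\ \ z_{ij}\text{ with }i>h
\end{array}
\]
A triple $z_{ij},a_{i'},b_{i''}$ hits all these squares if and only if $i\le i'\le i''\le i$. A new vector $u$ requires $O(N)$ updates to the points $a_i$.

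To test column $j$, temporarily insert two squares with $y$-range $[-1/8,1/8]$. One has its right side at $x=(j+\frac12)\beta$, and the other has its left side at $x=(j-\frac12)\beta$. A single point hits both exactly when it is some $z_{ij}$ in column $j$. The instance is feasible, since $z_{0j}$, $b_0$, $b_N$, and any one $a_i$ hit all squares. We have $\opt=3$ if $u_i=M_{ij}=1$ for some $i$, and $\opt\ge4$ otherwise. A value in $[\opt,\frac43\opt)$ distinguishes the two cases.

\smallskip\noindent\textbf{Part (b).}
For a small $\beta>0$, let $a_i=(1+i\beta,1-i\beta)$ and $b_j=(-1-j\beta,-1+j\beta)$. For each entry $M_{ij}=1$, insert the rectangle with opposite corners $a_i$ and $b_j$. It contains no other point of either sequence, and its aspect ratio is at most $1+\eps$ if $\beta$ is small enough. Keep all points $b_j$, and keep $a_i$ exactly when $u_i=0$. To test column $j$, temporarily delete $b_j$. The instance becomes infeasible if and only if $u_i=M_{ij}=1$ for some $i$.
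\end{proof}

\section{Conclusions}\label{sec:conclusion}

We have shown that a constant-factor approximate hitting set for axis-aligned squares of arbitrary sizes can be maintained in polylogarithmic time while both points and squares change. Under the OMv conjecture, the best ratio attainable in this time is at least $4/3$. Narrowing the gap to our large constant is a natural next step. We also do not know whether the size query can be made deterministic. Without randomness, our structure returns only the $O(\log^2n)$-approximation in~\eqref{eq:rough} in polylogarithmic time.

Weighted points would need a new idea, because \Cref{lem:sum} pays for the extremal points of each cell at unit cost. Finally, \Cref{thm:lower}(b) uses the freedom to vary width and height independently, so it says nothing about homothets of a fixed shape. Does \Cref{thm:main} hold for the positive homothets of every convex polygon?

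\end{document}
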